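\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,graphicx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\rdist}{\overline{\dist}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddim}{\mathrm{ddim}}

\title{Massively Parallel $(1+\eps)$-Approximate MSTs:\\ Optimal Rounds in General Metrics and\\ Subquadratic Space in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
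We reduce the metric minimum spanning tree (MST) problem in the fully scalable Massively Parallel Computation (MPC) model to the construction of a sparse two-hop graph. For every fixed local space exponent $\sigma\in(0,1)$, the reduction gives the following algorithms.
\begin{itemize}
\item \textbf{General metrics.} A $(1+\eps)$-approximate MST in $O(1/\sigma+\log(1/\eps))$ rounds with $O(n^2)$ total space. A deterministic version takes $O(1/\sigma^2+\log(1/\eps))$ rounds.
\item \textbf{Euclidean spaces.} For fixed $c\ge1$, a $(1+\eps)c$-approximate MST in $O(1/\sigma+\log(c/\eps))$ rounds with $O(nd+n^{1+1/c^2})$ total space. In particular, $O(nd+n^{2-\eps})$ total space suffices for a $(1+\eps)$-approximation when $\eps\le1/3$.
\item \textbf{Doubling metrics.} A $(1+\eps)$-approximate MST in $O(1/\sigma^2+\log(1/\eps))$ rounds with $O(n^{1+\sigma})\cdot2^{O(\ddim/\sigma)}$ total space, for doubling dimension $\ddim$ up to $\Theta(\sigma\log n/\log(2/\eps))$.
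\end{itemize}
In these three settings, Oh and Shin [arXiv'26] obtained a $(1+\eps)$-approximation in $O(\log(1/(\sigma\eps))/\sigma^2)$ randomized rounds, an $O(1/\sigma^4)$-approximation, and an $O(1/\sigma)$-approximation in $O(\ddim/\sigma^4)$ rounds, respectively. The Euclidean result answers their first open question. For general metrics, both terms of our randomized round bound are necessary. We prove an unconditional $\Omega(1/\sigma)$ lower bound, and $\Omega(\log(1/\eps))$ is known under the 1-vs-2-cycles conjecture [SODA'25].
\end{abstract}

\section{Introduction}
This paper concerns minimum spanning trees of finite metric spaces. The input is a metric $(X,\dist)$ on $n$ points, and the output is a tree on $X$ whose total edge length is close to the least possible. Such trees underlie single-linkage clustering, where the data are often too large for one machine and have high dimension.

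We work in the \emph{Massively Parallel Computation} (MPC) model~\cite{KSV10}. The input is spread over machines with $s$ words of local space each. In a round, a machine computes freely on its own data and then sends and receives $O(s)$ words. An algorithm is \emph{fully scalable} if it works with $s=n^\sigma$ for every fixed $\sigma\in(0,1)$; for points in $\mathbb R^d$ we take $s=(nd)^\sigma$. The costs are the number of rounds and the total space of all machines.

The input format depends on the metric. A general metric is given by its table of $\Theta(n^2)$ distances. A Euclidean point set is given by $nd$ coordinates. In a doubling metric, each point has a label of $O(1)$ words, and two labels determine a distance. In the last two settings, one wants total space well below $n^2$.

\paragraph{Previous work.}
Andoni, Nikolov, Onak, and Yaroslavtsev~\cite{ANOY14} obtained a $(1+\eps)$-approximation in constant rounds for Euclidean and doubling spaces of constant dimension. As observed in~\cite{OS26}, their analysis extends to $\ddim=O_\eps(\sqrt{\sigma\log n})$ with $O_\sigma(\ddim)$ rounds. In high dimensions, Jayaram, Mirrokni, Narayanan, and Zhong~\cite{JMNZ24} obtained a constant approximation in $O_\sigma(\log\log n\cdot\log\log\log n)$ rounds. For general metrics, Azarmehr et al.~\cite{ABJ25} obtained a $(1+\eps)$-approximation in $O_\sigma(\log(1/\eps)+\log\log n)$ rounds. They also showed that $\Omega(\log(1/\eps))$ rounds are needed with polynomial total space, unless the 1-vs-2-cycles conjecture fails.

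The closest work is that of Oh and Shin~\cite{OS26}, who removed the dependence on $n$ from the last two upper bounds; see Table~\ref{tab}. Their algorithms are randomized. In Euclidean and doubling spaces, their approximation ratios are constants that grow as $\sigma$ decreases. Their first open problem asks for ratio $1+\eps$ in Euclidean space with constant rounds and subquadratic additional space. We consider this problem together with the exact round complexity for general metrics.

\begin{quote}
\emph{How many rounds does a $(1+\eps)$-approximate MST require, and is quadratic space needed to achieve constant rounds on geometric inputs?}
\end{quote}

\paragraph{Our contributions.}
We prove the following theorems. Their round bounds hide only absolute constants, and $n$ is assumed to be sufficiently large in terms of the fixed parameters. ``With high probability'' means with probability $1-n^{-\Omega(1)}$.

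\begin{theorem}\label{thm:general}
Fix $\sigma\in(0,1)$, and let $n^{-\sigma/3000}\le\eps<1$. Given the distance table of an $n$-point metric, a $(1+\eps)$-approximate MST can be computed with $n^\sigma$ local space and $O(n^2)$ total space
\begin{enumerate}
\item[(a)] in $O(1/\sigma+\log(1/\eps))$ rounds with high probability, or
\item[(b)] in $O(1/\sigma^2+\log(1/\eps))$ rounds deterministically.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:euclid}
Fix $\sigma,\eps\in(0,1)$ and $c\ge1$. Given $n$ points in $\mathbb R^d$, a $(1+\eps)c$-approximate MST can be computed with high probability in $O(1/\sigma+\log(c/\eps))$ rounds, with $(nd)^\sigma$ local space and $O(nd+n^{1+1/c^2})$ total space.
\end{theorem}

\begin{theorem}\label{thm:doubling}
Fix $\sigma,\eps\in(0,1)$. Given $n$ points in a metric of doubling dimension $\ddim\le\sigma\log n/(16\log(72/\eps))$, a $(1+\eps)$-approximate MST can be computed with high probability in $O(1/\sigma^2+\log(1/\eps))$ rounds, with $n^\sigma$ local space and $O(n^{1+\sigma}\cdot2^{24\,\ddim/\sigma})$ total space.
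\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lcccc}
\hline
Metric & Approximation & Rounds & Total space & Source\\
\hline
General & $1+\eps$ & $O_\sigma(\log(1/\eps)+\log\log n)$ & $\widetilde O(n^2)$ & \cite{ABJ25}\\
 & $1+\eps$ & $O(\log(1/(\sigma\eps))/\sigma^2)$ & $\widetilde O(n^2)$ & \cite{OS26}\\
 & $1+\eps$ & $O(1/\sigma+\log(1/\eps))$ & $O(n^2)$ & Thm.~\ref{thm:general}(a)\\
 & $1+\eps$ & $O(1/\sigma^2+\log(1/\eps))$, deterministic & $O(n^2)$ & Thm.~\ref{thm:general}(b)\\
\hline
Euclidean & $O_\sigma(1)$ & $O_\sigma(\log\log n\cdot\log\log\log n)$ & $O(nd+n^{1+\sigma})$ & \cite{JMNZ24}\\
 & $O(1/\sigma^4)$ & $O(1/\sigma^2)$ & $O(nd+n^{1+\sigma})$ & \cite{OS26}\\
 & $O(1/\sqrt\sigma)$ & $O(1/\sigma)$ & $O(nd+n^{1+\sigma})$ & Thm.~\ref{thm:euclid}\\
 & $1+\eps$ & $O(1/\sigma+\log(1/\eps))$ & $O(nd+n^{2-\eps})$ & Thm.~\ref{thm:euclid}\\
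\hline
$\ddim=O_\eps(\sqrt{\sigma\log n})$ & $1+\eps$ & $O_\sigma(\ddim)$ & $O_\sigma(n\cdot\ddim)$ & \cite{ANOY14}\\
$\ddim=O(\sigma\log n)$ & $O(1/\sigma)$ & $O(\ddim/\sigma^4)$ & $\widetilde O(n^{1+\sigma})2^{O(\ddim)}$ & \cite{OS26}\\
$\ddim=O_\eps(\sigma\log n)$ & $1+\eps$ & $O(1/\sigma^2+\log(1/\eps))$ & $O(n^{1+\sigma})2^{O(\ddim/\sigma)}$ & Thm.~\ref{thm:doubling}\\
\hline
\end{tabular}}
\caption{Fully scalable algorithms that output a spanning tree. All are randomized unless marked otherwise.}
\label{tab}
\end{table}

In Section~\ref{sec:lower}, we show that a $1.2$-approximation needs $\Omega(1/\sigma)$ rounds. Together with~\cite{ABJ25}, this makes the round bound of Theorem~\ref{thm:general}(a) optimal in both parameters for $\eps\le1/5$, under the 1-vs-2-cycles conjecture. To our knowledge, part~(b) is the first deterministic $o(\log n)$-round constant approximation for general metrics.

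For $\eps\le1/3$, apply Theorem~\ref{thm:euclid} with $c=1+3\eps/4$ and error $\eps/5$. Then $(1+\eps/5)c\le1+\eps$ and $1/c^2\le1-\eps$, so we obtain a $(1+\eps)$-approximation with $O(nd+n^{2-\eps})$ total space. This settles the open problem of~\cite{OS26}, with an exponent that does not depend on $\sigma$. Taking $c=1/\sqrt\sigma$ instead improves both the ratio and the round bound of~\cite{OS26} within the same space.

Theorem~\ref{thm:doubling} lowers the ratio to $1+\eps$ and removes the dimension from the round bound, which was previously $\Theta(\log n)$ at the top of the dimension range. In return, its space factor is $2^{O(\ddim/\sigma)}$ rather than $2^{O(\ddim)}$, and its dimension range depends on $\eps$.

\paragraph{Conceptual contribution and main insights.}
All three theorems follow from one reduction, Theorem~\ref{thm:hub}. It takes a sparse graph in which any two points are joined by at most two edges that are not much longer than their distance, and returns a tree almost as light as the MST of that graph.

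The reduction builds on earlier ideas. Hierarchies with polynomially separated scales appear in~\cite{ANOY14}. Taking threshold components inside cells, in order to treat all scales at once, is due to~\cite{JMNZ24,ABJ25}. From~\cite{OS26} we take the use of nearest-neighbor sets that fit on a machine, the attachment of components to a sample, and the accounting for the internal weight of contracted sets. Repeated squaring of truncated neighbor lists is used in~\cite{ASS18,CDKL19}. We add three observations.
\begin{itemize}
\item Threshold components are needed only in cells with few children, where one machine can find them. Cells with many children are rare enough to be skipped.
\item Doubling can discover the sets formed by Kruskal's algorithm directly, and it keeps all degrees bounded if only mutual neighbors are retained. The trees of the resulting forest never have to be identified. This replaces both forest cutting and leader compression.
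\item A computable family of balls dominates the edges of the unknown MST. It lets us choose a low-diameter partition that cuts few MST edges deterministically.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
The points of $X$ have identifiers in $\{1,\dots,n\}$. For a nonempty set $A\subseteq X$, its \emph{representative} $\rep(A)$ is its point with the smallest identifier. An edge $xy$ has weight $w(xy)=\dist(x,y)$. We break ties between edges by the identifiers of their endpoints, so ``lighter'' is a total order and MSTs are unique. We write $\mst(G)$ for the MST weight of a graph $G$, and $\opt$ for that of the complete graph on $X$. Recall that if two vertices are connected in a graph by edges no heavier than $f$, the same holds in its MST. A partition \emph{cuts} an edge or a set if that edge or set meets at least two classes. Balls $B(x,r)$ are closed, and logarithms are binary.

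A word stores an identifier or a real number. In bounds on space and on weights, $O(\cdot)$ may hide factors that depend on the fixed parameters.

\paragraph{MPC primitives.}
Sorting, prefix sums, aggregation by key, and lookups by key on $N$ records take $O(\log_sN)$ rounds and linear total space, deterministically~\cite{Goo99,GSZ11}. A \emph{pass} is a constant number of these operations together with local computation. Independent instances can share a pass. We always have $N=O(n^3+nd)$ records of at most $\polylog n$ words, so a pass takes $O(1/\sigma)$ rounds. We assume that a batch of distance queries can be answered in one pass, with $O(\log n)$ words per query in addition to the input. This holds in all our applications.

\paragraph{Hub graphs.}
We use the following variant of a two-hop spanner~\cite{HIS13}.

\begin{definition}[Hub graph]
A graph $G$ on $X$ is a \emph{$\gamma$-hub graph} if any two distinct points $x,y$ have a \emph{hub}: a point $z$ such that each of $x$ and $y$ either equals $z$ or is joined to $z$ by an edge of $G$ of weight at most $\gamma\dist(x,y)$.
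\end{definition}

The bound applies to each edge and not to their sum. This matters because ordinary spanners of stretch below $2$ can need quadratically many edges in Euclidean space~\cite{AZ23}.

The MST weight of a connected graph is $\int_0^\infty(K(r)-1)\,dr$, where $K(r)$ counts the components formed by its edges of weight at most $r$. A $\gamma$-hub graph has no more components at threshold $\gamma r$ than the complete graph has at threshold $r$. Hence
\begin{equation}\label{eq:hub}
\opt\le\mst(G)\le\gamma\cdot\opt.
\end{equation}

\begin{theorem}\label{thm:hub}
Fix $0<\eta\le\sigma<1$ and $\gamma\ge1$, and let $n^{-\eta/400}\le\eps<1$. Given a $\gamma$-hub graph $G$ with $m$ edges, one can compute a spanning tree of $X$ of weight at most $(1+\eps)\mst(G)$, with $n^\sigma$ local space and $O(mn^\eta)$ total space in addition to the input. The algorithm takes $O(1/\sigma+\log(\gamma/(\eta\eps)))$ rounds and succeeds with high probability. A deterministic version takes $O(1/(\sigma\eta)+\log(\gamma/(\eta\eps)))$ rounds.
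\end{theorem}

The tree may use edges outside $G$. Until the end of Section~\ref{sec:general}, we work in the setting of this theorem and put
\[
W=\mst(G),\qquad\kappa=2\gamma,\qquad b=\lceil n^{\eta/200}\rceil,\qquad\beta=b^3,\qquad k=b^{18}.
\]
Note that $\diam(X)\le W$ and $k^{10}=O(n^{0.9\eta})$.

\paragraph{Neighbor lists and hitting sets.}
For $x\in X$ and $A\subseteq X$, a \emph{$q$-list of $x$ in $A$} is a set $N\subseteq A$ of $\min\{q,|A|\}$ points such that
\begin{equation}\label{eq:list}
\dist(x,y')\le\kappa\dist(x,y)\qquad\text{for all }y'\in N\text{ and }y\in A\setminus N.
\end{equation}
In particular, $x\in N$ whenever $x\in A$.

\begin{lemma}\label{lem:lists}
Suppose we are given pairwise disjoint subsets of $X$, and each point $x$ names at most one of them, $A_x$. One pass with $O(mq)$ space computes a $q$-list of $x$ in $A_x$ for every such $x$.
\end{lemma}
\begin{proof}
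Regard each point as its own neighbor in $G$. For each point $z$ and given set $A$ that contains a neighbor of $z$, let $M(z,A)$ be the $q$ closest neighbors of $z$ in $A$, or all of them if there are fewer. For each neighbor $z$ of $x$, offer every $y\in M(z,A_x)$ to $x$ with score $\max\{\dist(x,z),\dist(z,y)\}$. Keep the least score of each offered point, and let $N$ consist of the $q$ points of least score, or all of them if there are fewer. There are $O(mq)$ offers.

Let $y\in A_x\setminus N$, and let $z$ be a hub of $x$ and $y$, with $z=x$ if $y=x$. If $y\in M(z,A_x)$, then $y$ was offered with score at most $\gamma\dist(x,y)$ and was rejected. Otherwise, $M(z,A_x)$ supplied $q$ points with such scores. In both cases $N$ has $q$ points, all of score at most $\gamma\dist(x,y)$. The distance from $x$ to a point is at most twice its score, which gives~\eqref{eq:list}.
\end{proof}

The next lemma is a routine use of pairwise independence. See~\cite{CDMV26} for recent work on deterministic hitting sets in MPC.

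\begin{lemma}\label{lem:hit}
Let $b\le q\le k$. Let $V$ be a set of at most $n^2$ items. Each item $v$ has a charge $\chi(v)\ge0$ and a set $N_v\subseteq V$ of exactly $q$ items with $v\in N_v$. One deterministic pass with $O(|V|q^{10})$ space finds a set $S\subseteq V$ that meets every $N_v$ and has total charge $\chi(S)\le4\chi(V)/\sqrt q$.
\end{lemma}
\begin{proof}
Number the items by distinct integers in $[1,n^2]$. Choose $p$ uniformly from the first $q^3\lceil\log n\rceil$ primes above $q$, and choose $a,a'$ uniformly from $\mathbb Z_p$. Mark $v$ if $(av+a')\bmod p<p/\sqrt q$. Let $S$ consist of the marked items and the items $v$ for which $N_v$ has no marked item. Then $S$ meets every $N_v$.

For each $p$, an item is marked with probability between $1/\sqrt q$ and $2/\sqrt q$. A difference of two item numbers has at most $2\log n$ prime factors, so some two items of $N_v$ are congruent modulo $p$ with probability at most $1/q$. If none are, their marks are pairwise independent, and by Chebyshev's inequality none is marked with probability at most $1/\sqrt q$. Thus $\Pr[v\in S]\le4/\sqrt q$. There are $q^9\polylog n\le q^{10}$ triples $(p,a,a')$. We compute $\chi(S)$ for all of them in parallel and keep the best.
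\end{proof}

\section{Technical overview}
The algorithm of~\cite{OS26} for general metrics runs $O(1/\sigma)$ phases in sequence. Each phase makes $O(\log(1/(\sigma\eps)))$ merging steps, and each step costs a pass. To turn this product into a sum, we make the phases independent and reduce the cost of a step to $O(1)$ rounds.

\paragraph{Making the phases independent.}
Take a hierarchical partition whose cell diameters $D_i$ grow by the factor $\beta$, so that it has $O(1/\eta)$ levels. If the output had to be connected inside every cell, the levels would be independent. However, an MST edge cut at level $i$ could then cost $D_i$ to repair, which is too much. We therefore require connectivity only for the components formed inside a cell by edges of weight at most $D_{i-1}$. A repair now costs $\beta$ times less, which is negligible even for a poor partition.

These components can be found on one machine if the cell has at most $k$ children. For a cell with more children, we impose no requirement. Such cells are $k$ times fewer than the cells one level below, so we can afford to join each of them to its parent. The components form a laminar family of \emph{blocks}, and connecting the children of each block is a separate subproblem.

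\paragraph{Solving a subproblem.}
Call the children \emph{nodes}. We choose a sparse set of \emph{terminals} that meets the $k$-list of every node. Connecting the terminals to each other is almost free, so the task is to connect each node to a terminal.

Suppose we know some of the sets formed by Kruskal's algorithm, and let each maximal known set take its lightest leaving edge. These edges belong to the MST. They may form long trees, but each tree contains exactly one pair of sets that chose the same edge. It suffices to connect that pair to a terminal, which is a local decision.

The union of the pair is a set of Kruskal's algorithm that we failed to find. If it has more than $k$ nodes, we can afford to make one of them a terminal. Otherwise we pay the radius $r$ of a $k$-list. We show that $t$ doubling steps find every such set with at most $k$ nodes, unless its weight is $\Omega(2^tr/\kappa)$. The error therefore decays as $2^{-t}$.

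\paragraph{Roadmap.}
Section~\ref{sec:ingredients} presents the two subroutines. Section~\ref{sec:general} proves Theorems~\ref{thm:hub} and~\ref{thm:general}. Section~\ref{sec:geometric} constructs hub graphs in Euclidean and doubling spaces, and Section~\ref{sec:lower} proves the lower bound.

\section{Key ingredients: Cluster doubling and ball carving}\label{sec:ingredients}

\subsection{Cluster doubling algorithm}\label{sec:doubling}
The input is a family $V$ of more than $k$ disjoint nonempty subsets of $X$, called \emph{nodes}, and a connected simple graph $H$ on $V$. Each edge of $H$ is a pair of points, one from each of its two nodes, and has the weight of that pair. Put $\rdist(u,v)=\dist(\rep(u),\rep(v))$. Each node $v$ has a charge $\chi(v)\ge0$ and a $k$-list $N_v$ in $V$ with respect to $\rdist$. We are also given a set $S\subseteq V$ of \emph{terminals} that meets every $N_v$.

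\begin{lemma}\label{lem:cluster}
For every integer $t\ge1$, a deterministic algorithm with $O(1)$ passes, $O(t)$ further rounds, and $O(|E(H)|+k^3|V|)$ space computes a set $S'\supseteq S$ of nodes and a spanning forest $F$ on $V$, whose edges are pairs of points, such that:
\begin{enumerate}
\item[(i)] each tree of $F$ contains exactly one node of $S'$;
\item[(ii)] $\chi(S'\setminus S)\le\chi(V)/k$;
\item[(iii)] $\displaystyle w(F)\le\mst(H)+\frac{4\kappa}{2^t-1}\Bigl(\mst(H)+\sum_{v\in V}\diam(v)\Bigr)$.
\end{enumerate}
\end{lemma}

Let $T_H$ be the MST of $H$. A \emph{cluster} is a connected component of the spanning subgraph of $H$ formed by some prefix of the edge order. Singletons are clusters, any two clusters are nested or disjoint, and $T_H[C]$ is a tree for each cluster $C$. For $\emptyset\ne C\subsetneq V$, let $e_C$ be the lightest edge leaving $C$. This edge belongs to $T_H$, and $C$ is a cluster exactly when it is connected by edges lighter than $e_C$. Define
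\[
r_v=\max_{u\in N_v}\rdist(v,u),\qquad r(C)=\min_{v\in C}r_v,\qquad\mu(C)=w(T_H[C])+\sum_{v\in C}\diam(v).
\]
We have $r_v>0$. By~\eqref{eq:list}, $N_v$ contains every node $u$ with $\rdist(v,u)<r_v/\kappa$.

\subsubsection{Step 1. Discovering clusters}
We maintain a set of \emph{entries} $(\{u,v\},f)$, where $u\ne v$ are nodes and the \emph{value} $f$ is an edge of $H$. The invariant is that $H$ has a $u$--$v$ path with no edge heavier than $f$.

To \emph{trim} a set of entries, first keep only the lightest value for each pair. Then let every node rank its entries by value, breaking ties by the other node. Keep an entry only if it is among the first $k-1$ at \emph{both} of its nodes.

Initially, each edge $f$ of $H$ between $u$ and $v$ gives the entry $(\{u,v\},f)$. In addition, we gather $H[N_v]$ on one machine for each $v$. For each $u\ne v$ reachable from $v$ in this graph, we create an entry for $\{u,v\}$ with the lightest value witnessed by a path in $H[N_v]$. We then trim. This takes one pass, and afterwards every node has fewer than $k$ entries.

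Next we perform $t$ \emph{doubling steps}. In a step, for any two entries $(\{u,z\},f)$ and $(\{z,v\},f')$ with $u\ne v$, we add the entry $(\{u,v\},\max\{f,f'\})$. We then trim again.

A doubling step needs no sorting. Number the nodes consecutively, and reserve $k^3$ words for each node on a machine determined by its number. Node $z$ sends each entry that it creates to the two nodes of that entry. In a second round, each node reports to its partners which entries it ranks among its first $k-1$. A node sends and receives $O(k^2)$ words, so a step takes two rounds.

Let $B_v$ consist of $v$ and the nodes that share an entry with $v$ at the end. Then $|B_v|\le k$.

\begin{lemma}\label{lem:found}
Let $C$ be a cluster with $|C|\le k$, and let $v\in C$. If $C\not\subseteq B_v$, then $r(C)\le4\kappa\mu(C)/(2^t-1)$.
\end{lemma}
\begin{proof}
Here $|C|\ge2$. Let $f_C$ be the heaviest edge of $T_H[C]$. Call an entry \emph{inner} if it has a node in $C$ and its value is no heavier than $f_C$. By the invariant, both of its nodes lie in $C$. During a trim, a node of $C$ therefore ranks at most $k-1$ inner entries, and they precede all its other entries. So a pair that has an inner entry still has one after the trim. Two inner entries with a common node produce an inner entry. Consequently, two nodes joined initially by a path of at most $2^t$ inner entries share an entry after $t$ steps.

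Take $u\in C\setminus B_v$, and let $v=v_0,\dots,v_h=u$ be the path in $T_H[C]$. The distance $\rdist(v_{i-1},v_i)$ is at most the weight of the edge between these nodes plus their two diameters. Hence the $\rdist$-length of the path is at most $2\mu(C)$.

Split the path greedily. From the current node $v_i$, advance to the first node $v_j$ for which the $\rdist$-length of the subpath reaches $r(C)/\kappa$. Then $v_i,\dots,v_{j-1}$ all lie in $N_{v_i}$. So $v_i$ and $v_{j-1}$ are equal or share an initial inner entry, and the edge between $v_{j-1}$ and $v_j$ gives another. There are at most $2\kappa\mu(C)/r(C)$ such advances. The remainder of the path lies in the list of its first node and needs at most one entry. Thus $v$ and $u$ are joined by at most $4\kappa\mu(C)/r(C)+1$ initial inner entries. This number exceeds $2^t$ because $u\notin B_v$.
\end{proof}

\subsubsection{Step 2. Connecting clusters to terminals}
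For each $v$, gather $H[B_v]$ and the $k$ lightest edges at each node of $B_v$. For every nonempty $C\subseteq B_v$, the edge $e_C$ is among those gathered, since a node of $C$ has at most $k-1$ edges into $C$. We can therefore determine the largest cluster $C$ with $v\in C\subseteq B_v$, together with $T_H[C]$ and $e_C$.

The inclusion-maximal clusters obtained in this way partition $V$; we call them \emph{pieces}. They are identified in one pass: every $v$ proposes its cluster to all members, and each node accepts the largest proposal, breaking ties by the proposer. A piece is \emph{free} if it contains no terminal. Two free pieces $C\ne C'$ are \emph{paired} if $e_C=e_{C'}$. Starting from $S'=S$, we construct $F$ in one more pass.
\begin{enumerate}
\item For a piece $C$ that is not free, take $T_H[C]$ and delete $|C\cap S|-1$ edges so that each remaining tree has one terminal.
\item For a free piece $C$, take $T_H[C]$ and $e_C$. An edge chosen twice is taken once.
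\item For paired pieces $C,C'$, put $P=C\cup C'$. If $|P|>k$, add a node of $P$ of least charge to $S'$. Otherwise, choose $v\in P$ with $r_v=r(P)$, and add an \emph{escape edge} from $\rep(v)$ to the representative of a terminal in $N_v$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Suppose that $C$ is free and $e_C$ enters a free piece $C'$. Then $e_{C'}$ is strictly lighter than $e_C$ unless $C$ and $C'$ are paired. Following these edges thus leads to a piece with a terminal or to a paired piece. By Rules~1 and~3, every component of $F$ contains a node of $S'$.

A piece that is not free contributes $|C|-|C\cap S|$ edges. An unpaired free piece contributes $|C|$ edges. A pair contributes $|P|-1$ edges if it adds a node to $S'$, and $|P|$ edges otherwise. Hence $F$ has at most $|V|-|S'|$ edges and at most $|S'|$ components. It is therefore a forest with exactly $|S'|$ components, which proves~(i).

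The sets $P$ are disjoint, and a node added from $P$ has charge at most $\chi(P)/k$. This proves~(ii).

All edges of $F$ other than the escape edges belong to $T_H$. Consider a pair with $|P|\le k$. The set $P$ is connected by edges no heavier than $e_C$, and every edge leaving it is heavier, so $P$ is a cluster. It strictly contains a piece, so $P\not\subseteq B_v$ for $v\in P$. By Lemma~\ref{lem:found}, its escape edge has weight at most $r(P)\le4\kappa\mu(P)/(2^t-1)$. Summing over the disjoint sets $P$ proves~(iii).
\end{proof}

\subsection{Ball carving algorithm}\label{sec:carving}
Let $T$ be the MST of $G$. We now construct low-diameter partitions that cut few edges of $T$, without knowing $T$. We carve balls as in~\cite{CKR04}, with centers ordered by nested samples as in~\cite{TZ05}.

\begin{definition}[Ladder]
A \emph{ladder} consists of sets $X=Y_0\supseteq\dots\supseteq Y_J=\{x_0\}$ with $J\le\lceil1600/\eta\rceil$, and a $b$-list $N_j(x)$ of $x$ in $Y_j$ for each $x\in X$ and each $j$, such that $N_j(y)\cap Y_{j+1}\ne\emptyset$ for all $j<J$ and $y\in Y_j$.
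\end{definition}

\begin{lemma}\label{lem:ladder}
A ladder can be computed with $O(mb^{10})$ space, either in one pass with high probability or in $O(1/\eta)$ passes deterministically.
\end{lemma}
\begin{proof}
For the randomized version, fix $x_0$ and put $J=\lceil1600/\eta\rceil$. Obtain $Y_{j+1}$ from $Y_j$ by keeping $x_0$ and keeping each other point independently with probability $b^{-1/2}$. Draw all these sets at the start, and apply Lemma~\ref{lem:lists} to all $j$ in parallel. The lists in $Y_j$ are determined by $Y_j$. Each of them either contains $x_0$ or has $b$ other points, so it misses $Y_{j+1}$ with probability at most $e^{-\sqrt b}$. A point other than $x_0$ reaches $Y_J$ with probability $b^{-J/2}\le n^{-4}$. A union bound completes this case.

For the deterministic version, treat $j=0,1,\dots$ in turn and compute the lists in $Y_j$. If $|Y_j|>b$, let $Y_{j+1}$ be the set given by Lemma~\ref{lem:hit} with unit charges. Then $|Y_{j+1}|\le4|Y_j|/\sqrt b\le|Y_j|/n^{\eta/800}$. Once $|Y_j|\le b$, let the next and last set be any single point of $Y_j$.
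\end{proof}

This is the only use of randomness in Theorem~\ref{thm:hub}. The ladder conditions can be checked in one pass, and we stop if they fail. Put $\Delta=\max_x\dist(x_0,x)$, so that $\Delta\le W$ and $\diam(X)\le2\Delta$.

\begin{lemma}\label{lem:carve}
There is a number $1\le\Lambda=O(b^2)$ with the following property. Given a ladder and $D>0$, one deterministic pass with $O(nb\log n)$ space partitions $X$ into sets of diameter at most $D$, cutting at most $\Lambda W/D$ edges of $T$.
\end{lemma}

\subsubsection{Step 1. Replacing MST edges by balls}
For $x\in Y_j\setminus Y_{j+1}$ with $j<J$, choose $p(x)\in N_j(x)\cap Y_{j+1}$ and put $u_x=\dist(x,p(x))$. Put $u_{x_0}=2\Delta$. For integers $i\ge0$, let $\rho_i=2^i\Delta/n$. A \emph{proxy} is a pair $(x,i)$ with $i=0$ or $\rho_i\le u_x$. Its ball is $B(x,(J+2\gamma)\rho_i)$. There are $O(n\log n)$ proxies.

\begin{lemma}\label{lem:proxy}
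The radii of the proxy balls sum to $O(bW)$. Moreover, the edges of $T$ can be assigned to distinct proxies so that each edge has both endpoints in the ball of its proxy.
\end{lemma}
\begin{proof}
Fix $j<J$. If $|Y_j|\le b$, the values $u_x$ for $x\in Y_j\setminus Y_{j+1}$ sum to at most $bW$. Otherwise, shortcut a traversal of $T$ to a cycle on $Y_j$ of length at most $2W$. Among $x$ and its $b$ successors on the cycle, some point lies outside $N_j(x)$. By~\eqref{eq:list}, $u_x$ is at most $\kappa$ times the length of the $b$ cycle edges following $x$. So the sum is at most $2\kappa bW$. Hence $\sum_xu_x=O(bW)$. The values $\rho_i$ of all proxies sum to at most $\Delta+2\sum_xu_x$, which proves the first claim.

Root $T$ anywhere, and let $e$ be the edge from $y$ to its parent. If $w(e)<2\gamma\rho_0$, assign $e$ to $(y,0)$. Otherwise, choose $i\ge1$ with $\gamma\rho_i\le w(e)<2\gamma\rho_i$. Follow $y,p(y),p(p(y)),\dots$ to the first point $x$ with $u_x\ge\rho_i$, and assign $e$ to $(x,i)$. Such a point exists because $\rho_i\le2\Delta$. The walk has at most $J$ steps, each shorter than $\rho_i$, so both endpoints of $e$ lie in the ball of $(x,i)$.

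The two ends of each step are connected through a hub by edges of weight less than $\gamma\rho_i$. Thus $x$ and $y$ lie in the same component of the forest formed by the edges of $T$ of weight less than $\gamma\rho_i$. Since $w(e)\ge\gamma\rho_i$, the point $y$ is the top vertex of that component. So $(x,i)$ determines $y$, and hence $e$.
\end{proof}

\subsubsection{Step 2. Choosing the radii}
Put $R_j=(7\kappa^2)^{j-J}D/6$ for $0\le j\le J$, and let $\theta\in[2,3]$. For $y\in Y_j$, say that $(j,y)$ \emph{covers} $x$ if $\dist(x,y)\le\theta R_j$. Order these pairs by decreasing $j$, and then by the identifier of $y$. The \emph{label} of $x$ is the first pair that covers it; one exists since $(0,x)$ covers $x$. We partition $X$ by label. Each class has diameter at most $6R_J=D$.

The lists are only approximate, but they determine the labels exactly.

\begin{lemma}\label{lem:label}
If $\dist(x,x')\le R_0$ and $(j,y)$ is the label of $x'$, then $y\in N_j(x)$.
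\end{lemma}
\begin{proof}
We have $\dist(x,y)\le4R_j$. Suppose that $y\notin N_j(x)$. By~\eqref{eq:list}, $N_j(x)$ consists of $b$ points within $4\kappa R_j$ of $x$. Together with $y$, these are $b+1$ points of $Y_j$ within $(4\kappa+4)R_j\le6\kappa R_j$ of $y$. Thus $j<J$, and one of these points lies outside $N_j(y)$. By~\eqref{eq:list} again, $N_j(y)\subseteq B(y,6\kappa^2R_j)$. A point $y'\in N_j(y)\cap Y_{j+1}$ then satisfies $\dist(x',y')\le(6\kappa^2+3)R_j\le R_{j+1}$. So $(j+1,y')$ covers $x'$ and precedes $(j,y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:carve}]
Let $\Sigma=O(bW)$ be the total radius of the proxy balls. At most $\Sigma/R_0$ of them have radius above $R_0$.

Consider a proxy ball $B(x,r)$ with $r\le R_0$. If two of its points have different labels, the earlier label $(j,y)$ covers one of them and not the other. Hence $|\dist(x,y)-\theta R_j|\le r$, and $y\in N_j(x)$ by Lemma~\ref{lem:label}. So the ball is cut only if $\theta$ lies in one of at most $(J+1)b$ intervals of length at most $2r/R_0$. These intervals can be computed from the lists of $x$.

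Over all these proxies, the intervals have total length at most $2(J+1)b\Sigma/R_0$. Some $\theta\in[2,3]$ lies in at most that many intervals. We find one by sorting the endpoints and taking prefix sums. Each point then computes its label from its own lists, by Lemma~\ref{lem:label} with $x'=x$. By Lemma~\ref{lem:proxy}, the number of cut edges of $T$ is at most the number of proxies whose ball is cut. This is $O(b^2W/D)$, since $J$ and $D/R_0$ are bounded in terms of $\gamma$ and $\eta$.
\end{proof}

\section{$(1+\eps)$-approximate MST in general metrics}\label{sec:general}
We now prove Theorem~\ref{thm:hub} and apply it to a metric given by its distance table.

\subsection{Overall algorithm}
Put $L=\lceil2\log_\beta n\rceil\le1+134/\eta$. The following structure divides the problem into independent instances of Lemma~\ref{lem:cluster}.

\begin{definition}[Light hierarchy]\label{def:hier}
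A \emph{light hierarchy} consists of a graph $G^+\supseteq G$ on $X$ with at most $m+n$ edges, and a rooted tree of subsets of $X$ called \emph{blocks}. The root is $X$, and the children of a non-leaf block partition it. Each block $B$ has a level $\lev(B)\in\{0,\dots,L+1\}$. Levels increase towards the root, and blocks of equal level are disjoint. Each non-root block has a charge $\chi(B)\ge0$. For some $\Psi=O(b^8W)$, the following conditions hold.
\begin{enumerate}
\item[(i)] Every leaf has diameter at most $2W/n^2$.
\item[(ii)] $G^+$ has a spanning tree $T^*$ of weight at most $(1+O(1/b))W$ such that $T^*[B]$ is connected for every block $B$.
\item[(iii)] The total charge is at most $\Psi$.
\item[(iv)] Given a set $S_A$ of children of each block $A$, one pass computes for each $A$ a path on the representatives of $S_A$, such that the paths have total weight at most $\sum_A\chi(S_A)+\Psi/k$.
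\end{enumerate}
\end{definition}

The tree $T^*$ is used only in the analysis.

\begin{lemma}\label{lem:hier}
Given a ladder, a light hierarchy can be computed deterministically in $O(1)$ passes with $O(mk)$ space. Each point learns the blocks that contain it.
\end{lemma}

We derive the two theorems from this lemma, and prove the lemma in Section~\ref{sec:hier}.

\begin{proof}[Proof of Theorem~\ref{thm:hub} assuming Lemma~\ref{lem:hier}]
Compute a ladder and a light hierarchy. For a non-leaf block $A$, obtain $H_A$ from $G^+[A]$ by contracting each child and keeping the lightest edge between any two children. By~(ii), $H_A$ is connected. An edge of $G^+$ can occur only in the graph of the lowest block containing both of its endpoints, so one pass builds all these graphs. Put $t=\lceil\log(1+8\kappa(L+2)/\eps)\rceil$, and treat all blocks in parallel.
\begin{enumerate}
\item For each leaf, output the star centered at its representative.
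\item For each non-leaf block $A$ with at most $k$ children, compute the MST of $H_A$ on one machine and output it.
\item For each remaining block $A$, compute $k$-lists among the representatives of its children. Blocks of equal level are disjoint, so this needs one call to Lemma~\ref{lem:lists} per level, and the calls run in parallel. Apply Lemma~\ref{lem:hit} once to all these children to choose the terminals.
\item For each block $A$ of Step~3, apply Lemma~\ref{lem:cluster} to $H_A$, obtaining a forest $F_A$ and a set $S'_A$. Output $F_A$ and the path on $S'_A$ given by~(iv).
\end{enumerate}
The edges output for a non-leaf block form a spanning tree on its children. By induction from the leaves, the output is a spanning tree of $X$.

The stars weigh at most $2W/n$ in total. The edges of $T^*[A]$ between different children of $A$ connect those children, and these edge sets are disjoint for different $A$. Also, $\diam(B)\le w(T^*[B])$ for every block $B$. Therefore
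\[
\sum_A\mst(H_A)\le w(T^*),\qquad\sum_{B\text{ non-root}}\diam(B)\le(L+1)\,w(T^*).
\]
By Lemma~\ref{lem:cluster}(iii), the trees of Step~2 and the forests $F_A$ together weigh at most
\[
\Bigl(1+\frac{4\kappa(L+2)}{2^t-1}\Bigr)w(T^*)\le(1+\eps/2)\,w(T^*).
\]
By Lemmas~\ref{lem:hit} and~\ref{lem:cluster}(ii), the sets $S'_A$ have total charge at most $4\Psi/\sqrt k+\Psi/k$. Since $\sqrt k=b^9$, the paths weigh $O(W/b)$. The output thus weighs at most $(1+\eps/2+O(1/b))W$. This is at most $(1+\eps)W$ because $\eps\ge b^{-1/2}$.

After the ladder is built, we use $O(1)$ passes and $O(t)$ further rounds, where $t=O(1+\log(\gamma/(\eta\eps)))$. Lemma~\ref{lem:ladder} gives the two round bounds. There are at most $(L+2)n$ blocks, and $m\ge n-1$, so the total space is $O(mk^{10})=O(mn^\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first sparsify the complete graph by pairs of groups, as in~\cite{KSV10}. Split $X$ into $O(n/g)$ groups of at most $g=\lceil n^{\sigma/3}\rceil$ points. For every two groups, gather the distance table of their union $U$ on one machine. This takes one pass and $O(n^2)$ space.

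That machine forms, for each $x\in U$, the set $K_x$ of the $\lceil\sqrt{|U|}\rceil$ points of $U$ closest to $x$. It greedily finds a set $Z\subseteq U$ of $O(\sqrt g\log g)$ points that meets every $K_x$. It outputs the MST of $U$ and the edges from each $x$ to $K_x\cup Z$; compare~\cite{TZ05}.

Let $x,y\in U$ be distinct. If $y\in K_x$, the edge $xy$ is present. Otherwise, a point $z\in Z\cap K_x$ has $\dist(x,z)\le\dist(x,y)$ and $\dist(z,y)\le2\dist(x,y)$. So the union $G$ of all outputs is a $2$-hub graph. An edge of the MST of $X$ belongs to the MST of every $U$ containing its endpoints, so $\mst(G)=\opt$. Finally, $m=O((n/g)^2g^{3/2}\log g)=O(n^{2-\sigma/6}\log n)$. Apply Theorem~\ref{thm:hub} with $\gamma=2$ and $\eta=\sigma/7$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hier}: Computing a light hierarchy}\label{sec:hier}

\subsubsection{Cells and blocks}
Put $D_i=2\Delta\beta^{i-L}$ for $0\le i\le L+1$, so that $D_0\le2W/n^2$. For all $i<L$ in parallel, apply Lemma~\ref{lem:carve} with $D=D_i$. For $i=L$, take the partition $\{X\}$. The \emph{level-$i$ cells} are the classes of the common refinement of partitions $i,\dots,L$. They are nested, and a level-$i$ cell has diameter at most $D_i$. The level-$i$ cells cut at most $\sum_{j\ge i}\Lambda W/D_j\le2\Lambda W/D_i$ edges of $T$. The number of these cells exceeds the number of cut edges by at most one. Since $D_i\le2W$ for $i\le L$, both numbers are at most
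\[
c_i:=4\Lambda W/D_i.
\]

For each point $x\ne\rep(X)$, take the lowest cell that contains $x$ and is not represented by $x$, and add a \emph{link} from $x$ to its representative. Let $G^+$ be $G$ together with the links. If $Q$ is a cell and $x\in Q\setminus\{\rep(Q)\}$, the link of $x$ leads to a point of $Q$ with a smaller identifier. Hence each level-$i$ cell is connected by links inside it, and these have weight at most $D_i$. Moreover, the level-$i$ cells cut at most $c_i$ links, since a cut link starts at the representative of such a cell.

For $1\le i\le L$, a level-$i$ cell is \emph{sparse} if it contains at most $k$ cells of level $i-1$, and \emph{dense} otherwise. The blocks are defined as follows.
\begin{itemize}
\item The level-$0$ cells are the blocks of level $0$.
\item For a sparse level-$i$ cell $Q$, the components formed by the edges of $G^+[Q]$ of weight at most $D_{i-1}$ are blocks of level $i$. Dense cells give no blocks.
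\item $X$ is the only block of level $L+1$.
\end{itemize}
Equal sets at different levels count as different blocks. A block of level $i\ge1$ is a union of level-$(i-1)$ cells, and a block of level $i\le L$ lies in a level-$i$ cell. The blocks are therefore laminar. The parent of $B$ is the lowest block of level above $\lev(B)$ that contains it. The leaves are the blocks of level $0$, so the children of any other block partition it, and condition~(i) holds.

To find the blocks of a sparse level-$i$ cell, contract its level-$(i-1)$ cells, discard the edges of weight above $D_{i-1}$, and remove parallel edges. At most $k^2$ edges remain, so one machine finds the components. One pass does this for all cells of all levels.

\subsubsection{The cost of respecting the blocks}
We prove condition~(ii). Let $T^+$ be the MST of $G^+$, so that $w(T^+)\le W$. Every edge of $G$ outside $T$ is the heaviest on some cycle, so $T^+$ consists of edges of $T$ and links. The level-$i$ cells thus cut at most $2c_i$ of its edges.

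Let $A$ be a block of level $i\in\{1,\dots,L\}$ in the cell $Q$, and suppose that $T^+[A]$ is disconnected. Let $K$ be a component of $T^+[A]$, and take $x\in K$ and $y\in A\setminus K$. These points are connected in $G^+$ by edges of weight at most $D_{i-1}$, so their path in $T^+$ uses only such edges. The first edge of this path that leaves $K$ must leave $A$. By the definition of $A$, it must also leave $Q$. Hence $K$ contains an endpoint of an edge of $T^+$ cut at level $i$.

Over all level-$i$ blocks, there are therefore at most $4c_i$ such components. Each of these blocks is connected in $G^+$ by internal edges of weight at most $D_{i-1}$. So adding at most $4c_i$ such edges to $T^+$ makes every level-$i$ block connected. Do this for $i=1,\dots,L$, and also add the links inside the level-$0$ cells. In the resulting graph, every block induces a connected subgraph. Its weight is at most
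\[
W+nD_0+\sum_{i=1}^L4c_iD_{i-1}\le\Bigl(1+\frac2n+\frac{16L\Lambda}{\beta}\Bigr)W=(1+O(1/b))W.
\]
We extract $T^*$ from this graph from the leaves upwards, extending the trees of the children of each block to a spanning tree of that block.

\subsubsection{Connecting the terminals}
Give a non-root block $B$ the charge $\chi(B)=D_{\lev(B)+1}$, and put $\Psi=4(L+1)\beta^2\Lambda W=O(b^8W)$. There are at most $c_0$ blocks of level $0$, and at most $c_{i-1}$ blocks of level $i\ge1$. The total charge is thus at most
\begin{equation}\label{eq:charge}
c_0D_1+\sum_{i=1}^Lc_{i-1}D_{i+1}\le\Psi,
\end{equation}
which is condition~(iii).

For condition~(iv), sort each $S_A$ lexicographically by the cells that contain the representatives, from level $L$ down to level $0$. Members whose representatives lie in a common cell are then consecutive. Join the representatives of consecutive members.

Let $B'$ immediately precede $B$, and let $\ell$ be the lowest level at which their representatives share a cell. Then $\ell\le\lev(A)$, and the edge has weight at most $D_\ell$. If $\ell\le\lev(B)+1$, it is paid for by $\chi(B)$.

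Otherwise, $\lev(B)<\ell-1<\lev(A)$. Let $Q$ be the level-$(\ell-1)$ cell containing $B$. This cell is dense, since a sparse cell would give a block between $B$ and its parent $A$. We let $Q$ pay $D_\ell$. The cell $Q$ determines $A$, which is the lowest block of level at least $\ell$ containing $Q$. It also determines $B$, which is the first member of $S_A$ with its representative in $Q$. So each dense cell pays at most once. There are at most $c_{i-1}/k$ dense cells of level $i$, and each pays at most $D_{i+1}$. By~\eqref{eq:charge}, they pay at most $\Psi/k$ in total. This proves condition~(iv) and Lemma~\ref{lem:hier}.\qed

\section{Approximate MST in Euclidean and doubling spaces}\label{sec:geometric}
By Theorem~\ref{thm:hub} and~\eqref{eq:hub}, it remains to construct sparse hub graphs.

\subsection{Euclidean spaces}
We use the locality-sensitive hash family of Andoni and Indyk, with its projection dimension set to a large constant.

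\begin{lemma}[\cite{AI06}]\label{lem:lsh}
For fixed $c'>1$ and $\xi>0$, there are constants $0<p_2<p_1<1$ with $\rho:=\log(1/p_1)/\log(1/p_2)\le1/c'^2+\xi$ such that the following holds. For every $r>0$ and $d'=O(\log n)$, there is a random function on $\mathbb R^{d'}$, stored and evaluated in $\polylog n$ space, under which two points collide with probability at least $p_1$ if their distance is at most $r$, and with probability at most $p_2$ if it exceeds $c'r$.
\end{lemma}

Placing a star in each hash bucket is a known way to build two-hop spanners~\cite{HIS13,EMMZ22}. To reach ratios near $1$, we also join each point that is far from the center of the star to its whole bucket.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Put $\delta=\eps/10$. A suitably scaled random linear map to $d'=O(\delta^{-2}\log n)$ dimensions multiplies every distance by a factor in $[1,1+\delta]$ with high probability~\cite{JL84}. If $d>d'$, we apply it by cutting the input and the matrix into $d'\times d'$ tiles, multiplying matching tiles locally, and summing. This takes one pass and $O(nd)$ space.

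Let $\Delta_0$ be the largest distance from one fixed point after this step; the case $\Delta_0=0$ is trivial. For different input points, define $\dist(x,y)=\max\{\|x-y\|,\Delta_0/n^2\}$. This is a metric, and the change increases the MST weight by a factor of at most $1+1/n\le1+\delta$.

Apply Lemma~\ref{lem:lsh} with $c'=(1+\delta)c$ and $\xi=\delta/(3c^2)$. Since $(1+\delta)^{-2}\le1-\delta$, we have $\rho\le(1-2\delta/3)/c^2$. Consider the $O(\log n)$ scales $r=(1+\delta)^i\Delta_0/n^2$ with $i\ge0$ and $r\le4\Delta_0$. For each scale, build $\lceil4n^\rho\ln n/p_1\rceil$ independent hash tables. Each table uses the concatenation of $\lceil\log_{1/p_2}n\rceil$ independent functions. Call a pair \emph{far} if its distance exceeds $c'r$. In a given table, a far pair shares a bucket with probability at most $1/n$. A pair at distance at most $r$ does so with probability at least $p_1n^{-\rho}$, and so shares a bucket in some table with probability at least $1-n^{-4}$.

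In each bucket $U$, choose a uniformly random pivot $z$. Join $z$ to all of $U$, and join every point of $U$ that is far from $z$ to all of $U$. Let $G$ be the union of these edges. Any two points of $U$ are either adjacent, or both within $c'r$ of $z$. Applying this to each pair at the first scale that is at least its distance shows that $G$ is a $\gamma$-hub graph with high probability, where $\gamma=(1+\delta)c'$.

Averaged over the pivot, the number of edges created in $U$ is at most $|U|$ plus the number of ordered far pairs in $U$. So a table creates at most $2n$ edges in expectation. This number can be computed from bucket sizes and distances to pivots, without listing the edges. We run $\lceil\log n\rceil$ independent copies of the whole construction, and list the edges only for the copy with the smallest count. With high probability, all copies are hub graphs, and by Markov's inequality the chosen one has $m\le n^{1+\rho}\polylog n$ edges. The construction takes $O(1)$ passes and $n^{1+\rho}\polylog n$ space.

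Apply Theorem~\ref{thm:hub} with error $\delta$ and $\eta=\min\{\sigma,\delta/(3c^2)\}$. Then $mn^\eta=O(n^{1+1/c^2})$, and the number of rounds is $O(1/\sigma+\log(c/\eps))$. Neither change of metric decreased a distance, so by~\eqref{eq:hub} the approximation ratio is at most $(1+\delta)^3\gamma=(1+\delta)^5c\le(1+\eps)c$.
\end{proof}

\subsection{Doubling spaces}
In a metric of doubling dimension $\ddim$, each ball can be covered by $2^{\ddim}$ balls of half its radius. We build a hub graph by recursion on random samples, an approach used for other proximity problems in~\cite{Cla99,OS26w}.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Put $\delta=\eps/3$ and $q=\lceil n^{\sigma/4}\rceil$. The hypothesis says that $(24/\delta)^{\ddim}\le n^{\sigma/16}$.

We process a set $U$, initially $X$, as follows. If $|U|\le q$, output all pairs in $U$. Otherwise, let $Y$ consist of $q$ independent uniform samples from $U$, and output all edges between $U$ and $Y$. Put $r_x=\dist(x,Y)$. For each integer power $r$ of two, let $Y_r$ be a maximal subset of $Y$ with pairwise distances above $r$, chosen greedily by identifier. Recurse on all nonempty sets
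\[
U_{r,y}=\{x\in U:\dist(x,y)\le3r\text{ and }r_x>\delta r/2\},\qquad y\in Y_r.
\]
Once $Y$ is sent to each point of $U$, that point determines its sets locally. So each level of the recursion takes one pass.

\emph{Hubs.} Let $x,x'\in U$ be at distance $\ell>0$, with $r_x\le r_{x'}$. If $r_x\le\delta\ell$, the sample closest to $x$ is within $(1+\delta)\ell$ of both points and is a hub for them. Otherwise, choose $r$ with $r/2<\max\{\ell,r_x\}\le r$. Then $r_{x'}\ge r_x>\delta r/2$. Some $y\in Y_r$ is within $r_x+r\le2r$ of $x$, and hence within $3r$ of $x'$. So both points lie in $U_{r,y}$. When the recursion ends, the output is therefore a $(1+\delta)$-hub graph.

\emph{Overlap.} If $x\in U_{r,y}$, then $r_x/3\le r<2r_x/\delta$, which leaves at most $\log(12/\delta)$ values of $r$. The ball $B(x,3r)$ is covered by $8^{\ddim}$ balls of radius $3r/8$, each containing at most one point of $Y_r$. So $x$ lies in at most $M=8^{\ddim}\log(12/\delta)$ of the sets.

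\emph{Depth.} Fix $x\in U$. Except with probability $n^{-5}$, some sample is among the $\lceil5|U|\ln n/q\rceil$ points of $U$ closest to $x$. Then at most $5|U|\ln n/q$ points of $U$ are at distance less than $r_x$ from $x$. Suppose that this holds for all $x\in U$. Cover $U_{r,y}$ by at most $(24/\delta)^{\ddim}$ balls of radius $\delta r/4$. If one of them contains $x\in U_{r,y}$, all its points are within $\delta r/2<r_x$ of $x$. Hence
\[
|U_{r,y}|\le n^{\sigma/16}\cdot5|U|\ln n/q\le|U|/n^{\sigma/8}.
\]
The sets of depth at most $8/\sigma$ have total size $O(nM^{8/\sigma})=O(n\cdot2^{24\,\ddim/\sigma})$, which is $O(n^{3/2})$. By a union bound, with high probability the displayed inequality holds for all their children, and there are no deeper sets.

The graph is thus built in $O(1/\sigma)$ passes and has $O(nq\cdot2^{24\,\ddim/\sigma})$ edges. Apply Theorem~\ref{thm:hub} with $\eta=\sigma/2$ and error $\delta$. By~\eqref{eq:hub}, the ratio is at most $(1+\delta)^2\le1+\eps$.
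\end{proof}

\section{A matching lower bound in $\sigma$}\label{sec:lower}
We use the polynomial method of Roughgarden, Vassilvitskii, and Wang~\cite{RVW18}. The output is distributed, and collecting information from it would itself take $\Theta(1/\sigma)$ rounds. We therefore use inputs on which one fixed output edge carries the answer.

\begin{theorem}
Fix $\sigma\in(0,1)$. Consider a randomized MPC algorithm with $n^\sigma$ local space and any number of machines, which in every execution respects its space and communication limits and outputs each edge at most once. If it returns a $1.2$-approximate MST with probability at least $2/3$ on every $n$-point distance table, it takes at least $1/(2\sigma)-1-o(1)$ rounds.
\end{theorem}
\begin{proof}
For $z\in\{0,1\}^{n-3}$, take the points $0,2,4$ and $3z_i+i/n^4$ for $1\le i\le n-3$ on the real line. Lay out the distance table in a fixed way. The MST weight is $4$. Let $e$ be the edge between $2$ and $4$. If $z=0$, a tree without $e$ has different edges at $2$ and at $4$, of total weight at least $6-o(1)$. If $z\ne0$, a tree with $e$ also needs edges leaving the groups near $0$ and near $3$, and weighs at least $5-o(1)$. So a $1.2$-approximate MST contains $e$ exactly when $z=0$.

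Fix the random bits. Let $s=O(n^\sigma)$ bound the number of input entries on a machine and the number of machines that send to it in a round. Let $d_j$ be the largest degree, as a polynomial on $\{0,1\}^{n-3}$, of a real function of the state of one machine after $j$ rounds. A table entry depends on at most two bits, so $d_0\le2s$.

In round $j+1$, the number of senders to a given machine is a sum of functions of single machines. It has degree at most $d_j$ and values in $\{0,\dots,s\}$, so the indicator of any one value has degree at most $sd_j$. Now consider the event that the machine has a given old state and receives exactly a given list of messages. Its indicator is the product of the indicator of the number of senders and at most $s+1$ functions of single machines. Any function of the new state is a linear combination of such indicators. Hence $d_{j+1}\le(2s+1)d_j$.

After $R$ rounds, the indicator that $e$ is output is a sum of functions of single machines. Averaging over the random bits gives a polynomial of degree at most $(2s+1)^{R+1}$ that is within $1/3$ of the indicator of $z=0$ everywhere. Such a polynomial has degree $\Omega(\sqrt n)$~\cite{NS94}. Taking logarithms proves the bound.
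\end{proof}

\section{Conclusion}
Under the 1-vs-2-cycles conjecture, a $(1+\eps)$-approximate MST in a general metric takes $\Theta(1/\sigma+\log(1/\eps))$ rounds for small fixed $\sigma$ and $\eps$. The same number of rounds suffices in high-dimensional Euclidean space with subquadratic total space. Several questions remain.
\begin{itemize}
\item \textbf{Near-linear total space.} Can a constant approximation in $\mathbb R^d$ be computed in constant rounds with $\widetilde O(nd)$ total space? This question of~\cite{OS26} is not settled here.
\item \textbf{Deterministic rounds.} A deterministic ladder construction with $O(1)$ passes would close the gap between the two parts of Theorem~\ref{thm:general}.
\item \textbf{Tours.} Unlike~\cite{OS26}, we do not obtain an Euler tour of the output, because we never identify the trees of $F$. Can a $(2+\eps)$-approximate traveling salesman tour be computed within our bounds?
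\end{itemize}

\end{document}
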